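\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathcal E}
\newcommand{\EE}{\mathbb E}

\title{A Vershik--Kerov theorem for finite totally nonnegative Toeplitz matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Infinite totally nonnegative upper-triangular Toeplitz matrices are described by their Schoenberg parameters, and finite ones by their corner minors. Rietsch recovered the first set of parameters from the second along uniformly convergent sequences whose limit has infinitely many roots and poles. We attach two Newton polygons to the corner minors of an arbitrary normalised totally nonnegative Toeplitz matrix of size $N$. We prove that their slopes determine the power sums of the matrix up to a uniform error $O(1/N)$, and that this order is optimal. It follows that a sequence of such matrices converges entrywise if and only if the slopes converge, with no further hypothesis, and that the limiting slopes give the Schoenberg parameters. We also obtain the asymptotics of quantum parameters and Schubert classes under entrywise convergence.
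\end{abstract}

\maketitle

\section{Introduction}

Totally nonnegative Toeplitz matrices were classified in the infinite case in 1952, and in the finite case half a century later. This article is about the passage from one classification to the other. We begin with the two classical theorems that serve as our model, and then recall what is known about finite matrices.

\subsection{The Edrei Theorem}
Let $u=(c_{b-a})_{a,b}$ be an upper-triangular Toeplitz matrix with $c_0=1$, either infinite or of size $N$. We identify $u$ with the series $u(x)=\sum c_rx^r$, taken modulo $x^N$ in the finite case, and define its \emph{power sums} by $\log u(x)=\sum_k p_k(u)x^k/k$. The matrix is \emph{totally nonnegative} if all its minors are nonnegative. It is \emph{totally positive} if all minors not forced to vanish by triangularity are positive. For a sequence $\alpha$ we write $|\alpha|=\sum\alpha_i$.

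\begin{theorem}[Edrei Theorem \cite{ASW,Edrei52}]\label{t:Edrei}
The infinite totally nonnegative matrices $u$ are exactly the products
\[
\E(\alpha,\beta,\gamma)=e^{\gamma x}\prod_{i\ge1}\frac{1+\beta_ix}{1-\alpha_ix},
\]
where $\gamma\ge0$ and the \emph{Schoenberg parameters} $\alpha,\beta$ are weakly decreasing, nonnegative and summable.
\end{theorem}

We abbreviate $\E(\alpha,\beta,0)$ to $\E(\alpha,\beta)$. The product $\E(\alpha,\beta,\gamma)$ has $c_1=|\alpha|+|\beta|+\gamma$, and for $k\ge2$ its power sums are
\[
p_k(\alpha,\beta):=\sum_i\alpha_i^k+(-1)^{k-1}\sum_j\beta_j^k .
\]

\subsection{The Vershik--Kerov Theorem}
When $c_1=1$, the $p_k(\alpha,\beta)$ are the values on $k$-cycles of an extremal character of $S_\infty$ \cite{Thoma}. Vershik and Kerov \cite{VK} proved that the normalised characters of a sequence of partitions $\lambda^{(n)}\vdash n$ converge if and only if the rescaled modified Frobenius coordinates $(a/n,b/n)$ converge, and that these then tend to $(\alpha,\beta)$. Behind this equivalence lies a uniform estimate: the normalised character value on a $k$-cycle is $p_k(a/n,b/n)+O(1/n)$. See \cite{BO}.

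\subsection{Rietsch's limit theorem}
For $u$ of size $N$, let $\Delta_i$ be the upper right $i\times i$ minor, with $\Delta_0=\Delta_N=1$. By \cite{R03}, the minors $\Delta_1,\dots,\Delta_{N-1}$ identify the totally positive Toeplitz matrices with $\mathbb R_{>0}^{N-1}$. The inverse map is not explicit. Put $d_i=\Delta_i/\Delta_{i-1}$ and $q_i=d_{i+1}/d_i$. In Peterson's theory the $q_i$ are the quantum parameters of the full flag variety, while totally nonnegative matrices with some $\Delta_i=0$ belong to partial flag varieties.

\begin{theorem}[{\cite[Theorem~2.7]{R25}}]\label{t:Rietsch}
Let totally positive matrices $u^{(N)}$ of size $N$ converge uniformly to $\E(\alpha,\beta,\gamma)$, where all $\alpha_i$ and $\beta_j$ are positive. Then $d_i^{1/N}\to\alpha_i$ and $d_{N+1-j}^{1/N}\to\beta_j^{-1}$.
\end{theorem}

The proof in \cite{R25} uses uniform convergence of the logarithms of the standard coordinates, and this is how we read the hypothesis; compare Example~\ref{ex:double}. More recently, Chung-Halpern and Rietsch \cite{CR} treated the Grassmannians $Gr(k,N)$ and $Gr(N-k,N)$ with $k$ fixed, and $Gr(n,2n)$, using explicit descriptions of the matrices. They also obtained partial results for other flag varieties.

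Our aim is the complete analogue of the Vershik--Kerov Theorem, including the converse and the uniform estimate, for all totally nonnegative matrices.

\section{Finite totally nonnegative Toeplitz matrices and asymptotics}

\subsection{Newton parameters}
The following parameters will play the part of the Frobenius coordinates.

\begin{defn}
Let $u$ be totally nonnegative of size $N\ge2$. For $0\le i\le\lfloor N/2\rfloor$ set
\[
A_i=\Delta_i^{1/(N-i)},\qquad B_i=\Delta_{N-i}^{1/(N-i)}.
\]
Define $\alpha(u)=(\alpha_1\ge\alpha_2\ge\cdots)$ by requiring that $\alpha_1\cdots\alpha_i$ be the least log-concave majorant of $(A_i)$. Thus the $\log\alpha_i$ are the slopes of the upper convex hull of the points $(i,\log A_i)$ with $A_i>0$, and $\alpha_i=0$ beyond the last such point. Define $\beta(u)$ in the same way from $(B_i)$. We call $(\alpha(u),\beta(u))$ the \emph{Newton parameters} of $u$.
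\end{defn}

Note that $\alpha_1\cdots\alpha_i=A_i$ whenever $\alpha_i>\alpha_{i+1}$.

\begin{theorem}\label{t:main}
There are constants $C_k$ such that the following holds. For every $N$ and every totally nonnegative Toeplitz matrix $u$ of size $N$, the Newton parameters $(\alpha,\beta)$ satisfy
\begin{equation}\label{e:mass}
|\alpha|\le2c_1,\qquad|\beta|\le2c_1,\qquad c_1\le|\alpha|+|\beta|,
\end{equation}
and
\begin{equation}\label{e:main}
\bigl|\,p_k(u)-p_k(\alpha,\beta)\,\bigr|\le\frac{C_k\,c_1^k}{N}\qquad(2\le k<N).
\end{equation}
The order $1/N$ is optimal for every $k\ge2$.
\end{theorem}

\begin{theorem}\label{t:VK}
For any sequence of totally nonnegative Toeplitz matrices $u^{(N)}$ of sizes $N\to\infty$, the following are equivalent.
\begin{itemize}
\item Each entry $c_r(u^{(N)})$ converges.
\item The entry $c_1(u^{(N)})$ and each of the parameters $\alpha_i(u^{(N)})$, $\beta_j(u^{(N)})$ converge.
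\end{itemize}
If the latter limits are $c_1,\alpha_i,\beta_j$, then $u^{(N)}\to\E(\alpha,\beta,\gamma)$ with $\gamma=c_1-|\alpha|-|\beta|$.
\end{theorem}

\begin{remark}\label{r:scale}
The substitution $x\mapsto tx$ multiplies $c_1$ and all Newton parameters by $t$. The condition on $c_1$ is therefore a normalisation, which in Thoma's setting reads $c_1=1$. The bounds \eqref{e:mass} recover $c_1$ from the corner minors up to a factor of $4$. We do not give an asymptotically exact formula for $c_1$ in terms of these minors.
\end{remark}

To prove Theorem~\ref{t:main} we will trap the first entries of $u$ between those of two infinite totally nonnegative matrices with the same $c_1$. The main tool is a maximum principle for minors.

\subsection{Rectangular minors}
We regard $u$ as the specialisation $h_r\mapsto c_r$ of symmetric functions. For $i,j\ge0$ with $i+j\le N$, let $T_{ij}=s_{j^i}(u)$ be the minor with rows $[1,i]$ and columns $[j+1,j+i]$. Then $T_{i0}=T_{0j}=1$, $T_{1j}=c_j$ and $T_{i,N-i}=\Delta_i$. The Desnanot--Jacobi identity gives the classical relation
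\begin{equation}\label{e:Q}
T_{ij}^2=T_{i-1,j}T_{i+1,j}+T_{i,j-1}T_{i,j+1}\qquad(i,j\ge1,\ i+j<N).
\end{equation}
The \emph{duality} $u^*(x)=1/u(-x)$ preserves total nonnegativity, exchanges $T_{ij}$ with $T_{ji}$, and exchanges $\alpha(u)$ with $\beta(u)$.

Every totally nonnegative $u$ is the limit of the totally positive matrices $ue^{\varepsilon x}$. The Newton parameters depend continuously on $u$. Indeed, $\alpha_1\cdots\alpha_i$ is a maximum of finitely many weighted geometric means of the $A_p$, and $\alpha_i^{i-1}\le\alpha_1\cdots\alpha_{i-1}$ gives continuity where the last product vanishes.

So let $u$ be totally positive, and put
\[
r_{ij}=\frac{T_{ij}}{T_{i,j-1}},\qquad y_{ij}=\frac{T_{i-1,j}T_{i+1,j}}{T_{ij}^2}.
\]
For $i,j\ge1$ with $i+j<N$ we have $0<y_{ij}<1$ and the following form of the quotient-difference relations:
\begin{equation}\label{e:ry}
y_{ij}=1-\frac{r_{i,j+1}}{r_{ij}},\qquad
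y_{ij}=y_{i,j-1}\,\frac{r_{i-1,j}\,r_{i+1,j}}{r_{ij}^2},\qquad y_{i0}=1.
\end{equation}
In particular $T_{ij}$ is log-concave in each index. Hence
\begin{equation}\label{e:mono}
r_{ij}\text{ and }T_{ij}^{1/j}\text{ decrease in }j,\qquad r_{ij}\le T_{ij}^{1/j}.
\end{equation}

\begin{lemma}\label{l:mass}
Let $I\le J$ and $I+J\le N$. Suppose $X_0=1$ and $0<X_i\le T_{iJ}^{1/J}$ for $i\le I$, and let $\theta_1\cdots\theta_i$ be the least log-concave majorant of $(X_i)$. Then $|\theta|\le2c_1$.
\end{lemma}

\begin{proof}
The numbers $m_{ij}=r_{ij}/r_{i-1,j}$ are the standard coordinates of $u$ \cite[\S\S2.2, 2.4]{R25}. That is, $u$ is an ordered product of the elementary matrices with entry $m_{ij}$ in position $(i+j-1,i+j)$. Comparing superdiagonal entries gives $\sum_{i+j=t}m_{ij}=c_1$ for $2\le t\le N$.

Since $T_{iJ}^{1/J}$ is log-concave in $i$, it dominates $\theta_1\cdots\theta_i$. Weak log-majorisation implies the corresponding inequality between sums. With the inequality of arithmetic and geometric means, this gives
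\[
|\theta|\le\sum_{i\le I}\Bigl(\frac{T_{iJ}}{T_{i-1,J}}\Bigr)^{1/J}
=\sum_{i\le I}\Bigl(\prod_{j\le J}m_{ij}\Bigr)^{1/J}
\le\frac1J\sum_{i\le I,\,j\le J}m_{ij}\le2c_1.\qedhere
\]
\end{proof}

Let $E$ be a second totally nonnegative Toeplitz matrix, and set $R_{ij}=T_{ij}(E)/T_{ij}(u)$. Then $R=1$ on the two axes, and \eqref{e:Q} for $E$ becomes
\begin{equation}\label{e:R}
R_{ij}^2=y_{ij}R_{i-1,j}R_{i+1,j}+(1-y_{ij})R_{i,j-1}R_{i,j+1}.
\end{equation}
This yields the \emph{maximum principle}. If $R_{ij}>0$ is at least as large as all four neighbouring values, or at most as large as all four, then it equals all four.

\begin{lemma}\label{l:comp}
If all $T_{ij}(E)$ with $i+j\le N$ are positive and $\Delta_i(u)\le T_{i,N-i}(E)$ for all $i$, then $T_{ij}(u)\le T_{ij}(E)$ for all $i+j\le N$.
\end{lemma}

\begin{proof}
Choose a point where $R$ is minimal, with $i$ as large as possible. By the maximum principle it lies on an axis or on the line $i+j=N$. There $R\ge1$.
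\end{proof}

\subsection{Two estimates for infinite matrices}
In this subsection $E=\E(\alpha,\beta,\gamma)$ and $\pi_i=\alpha_1\cdots\alpha_i$. The first estimate is a standard consequence of the Cauchy identity.

\begin{lemma}\label{l:Cauchy}
We have $T_{ij}(E)\ge\pi_i^j$. Suppose $\alpha_i>\alpha_{i+1}$, and let $\lambda$ have at most $i$ rows. Then, as $j\to\infty$, the ratio $s_{j^i/\lambda}(E)/\pi_i^{j}$ increases to $s_\lambda(\alpha_1^{-1},\dots,\alpha_i^{-1})\,Z_i$, where
\[
Z_i=\prod_{a\le i}e^{\gamma/\alpha_a}\frac{\prod_b(1+\beta_b/\alpha_a)}{\prod_{b>i}(1-\alpha_b/\alpha_a)}.
\]
\end{lemma}

\begin{proof}
We may assume $\alpha_i>0$. Let $\tilde E=E\prod_{a\le i}(1-\alpha_ax)$. For $\nu\subseteq j^i$ we have $s_{j^i/\nu}(\alpha_1,\dots,\alpha_i)=\pi_i^js_\nu(\alpha_1^{-1},\dots,\alpha_i^{-1})$. Hence
\[
\pi_i^{-j}s_{j^i/\lambda}(E)=\sum_\mu\sum_{\nu\subseteq j^i}c_{\lambda\mu}^\nu\,s_\nu(\alpha_1^{-1},\dots,\alpha_i^{-1})\,s_\mu(\tilde E),
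\]
where the $c_{\lambda\mu}^\nu$ are Littlewood--Richardson coefficients. All terms are nonnegative. The term $\lambda=\mu=\emptyset$ gives the first claim, and the Cauchy identity evaluates the limit.
\end{proof}

Dually, $T_{ij}(E)\ge(\beta_1\cdots\beta_j)^i$. If $\gamma=0$, then $T_{ij}(E)$ vanishes exactly when $\alpha_i=\beta_j=0$, by these bounds and the hook theorem of \cite{BR}.

\begin{lemma}\label{l:ratio}
Let $\gamma=0$, and suppose $\alpha$ has $\ell$ and $\beta$ has $\ell'$ nonzero terms. For $i\le\ell$ and $j>\ell'$,
\[
r_{ij}(E)\le\prod_{a\le i}\Bigl(\alpha_a+\frac{|\alpha|}{j-\ell'}\Bigr).
\]
\end{lemma}

\begin{proof}
We first remove $\beta$. Let $T$ be the minors of a totally nonnegative series, and $\tilde T$ those of its product with $1+tx$, where $t\ge0$. In the matrix with determinant $T_{i+1,j}$, add to each column except the first $t$ times the original preceding column. The Desnanot--Jacobi identity then gives
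\[
\tilde T_{ij}T_{ij}-\tilde T_{i,j+1}T_{i,j-1}=T_{i+1,j}\tilde T_{i-1,j}\ge0.
\]
So $\tilde r_{i,j+1}\le r_{ij}$. Applying this $\ell'$ times reduces the lemma to the case $\beta=0$.

Let $G=(g_{ba})$ be an $\ell\times i$ matrix of independent standard complex Gaussians, and put $D=\det(G^*\operatorname{diag}(\alpha)G)$. We use the formula $\EE\,s_\lambda(XGYG^*)=H_\lambda s_\lambda(X)s_\lambda(Y)$ of \cite{HSS}, valid for Hermitian $X,Y$, where $H_\lambda$ is the product of the hook lengths. For $\lambda=j^i$ and $Y=1$ it gives
\begin{equation}\label{e:Gauss}
\EE D^j=T_{ij}(E)\prod_{a\le i}\frac{(j+a-1)!}{(a-1)!}.
\end{equation}

Multiplying $G$ on the right by a unitary matrix does not change $D$. We apply Gram--Schmidt to the first $i$ rows (the Bartlett decomposition) and multiply the columns by independent uniform phases. After this, $g_{ba}=0$ for $b<a$, and the other entries are independent and rotation invariant. Moreover $|g_{ba}|^2$ is Gamma distributed with shape $n_{ba}$, where $n_{aa}=i-a+1$ and $n_{ba}=1$ for $b>a$.

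By the Cauchy--Binet formula, $D^{j-1}$ is a sum of terms $|P|^2$, where each $P$ is a polynomial in the $g_{ba}$, homogeneous of degree $j-1$ in every column. Its average over the phases of the entries is therefore a nonnegative combination of monomials $W_\kappa=\prod|g_{ba}|^{2\kappa_{ba}}$ with $\sum_b\kappa_{ba}=j-1$ for every $a$.

Hadamard's inequality gives $D\le\prod_a\sum_{b\ge a}\alpha_b|g_{ba}|^2$, and this bound does not involve the phases. By independence,
\[
\EE\Bigl[W_\kappa\prod_a\sum_{b\ge a}\alpha_b|g_{ba}|^2\Bigr]
=\EE W_\kappa\cdot\prod_a\sum_{b\ge a}\alpha_b(n_{ba}+\kappa_{ba})
\le\EE W_\kappa\cdot\prod_a\bigl(\alpha_a(j+i-a)+|\alpha|\bigr).
\]
Thus the last product bounds $\EE D^j/\EE D^{j-1}$. By \eqref{e:Gauss} this ratio equals $r_{ij}(E)\prod_a(j+i-a)$, and the lemma follows.
\end{proof}

Now let $u$ be totally positive of size $N$, with Newton parameters $(\alpha,\beta)$. Lemma~\ref{l:mass} with $I=\lfloor N/2\rfloor$ and $J=\lceil N/2\rceil$, together with \eqref{e:mono} and duality, gives the first two bounds in \eqref{e:mass}. By Lemma~\ref{l:Cauchy} and its dual, $\E(\alpha,\beta)$ satisfies the hypotheses of Lemma~\ref{l:comp}. Hence
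\begin{equation}\label{e:dom}
T_{ij}(u)\le T_{ij}(\E(\alpha,\beta))\qquad(i+j\le N).
\end{equation}
The case $i=j=1$ is the third bound. By continuity, \eqref{e:mass} holds for all totally nonnegative $u$.

\subsection{Approximation by infinite matrices}\label{s:approx}
Throughout this subsection $u$ is totally positive of size $N\ge10$, with $c_1=1$ and Newton parameters $(\alpha,\beta)$. Set
\[
M=\lfloor N/5\rfloor,\qquad L=2M,\qquad J=3M.
\]
Let $\theta_1\cdots\theta_i$ be the least log-concave majorant of $(r_{iJ})_{0\le i\le M}$. Then $|\theta|\le2$, by \eqref{e:mono} and Lemma~\ref{l:mass}. We first show that in column $L$ the ratios $r_{iL}$ cannot lie far below this majorant.

\begin{lemma}\label{l:barrier}
For $i\le M$ we have $r_{iL}\ge\prod_{b\le i}(\theta_b-2/M)_+$.
\end{lemma}

\begin{proof}
Let $p<p+w$ be consecutive indices at which the majorant equals $r_{iJ}$. Note that $0$ and $M$ are such indices. Let $\vartheta$ be the common value of $\theta_{p+1},\dots,\theta_{p+w}$. For $0\le h\le w$ and $0\le j<J$, write $s=J-j$ and define
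\[
r'_{p+h,j}=r_{pJ}\,\vartheta^h\prod_{a=1}^h\frac{s+a-1}{s+w-a},\qquad r'_{p+h,J}=0.
\]
For $0<h<w$ and $i=p+h$, direct calculation gives
\[
y'_{ij}:=1-\frac{r'_{i,j+1}}{r'_{ij}}=\frac{h(w-h)}{(s+h-1)(s+w-h-1)},\qquad
\frac{r'_{i-1,j}r'_{i+1,j}}{(r'_{ij})^2}=\frac{(s+h)(s+w-h)}{(s+h-1)(s+w-h-1)}.
\]
So $r'$ and $y'$ satisfy the middle relation of \eqref{e:ry} for $1\le j<J$. On the sides $i=p$ and $i=p+w$ we have $r'_{ij}\le r_{iJ}\le r_{ij}$.

We claim that $r'\le r$ for $p\le i\le p+w$ and $1\le j\le J$. If not, choose a point maximising $r'/r$, with $j$ as large as possible. It has $p<i<p+w$ and $j<J$. At this point
\[
y'_{ij}>y_{ij},\qquad y'_{i,j-1}\le y_{i,j-1},\qquad
\frac{r'_{i-1,j}r'_{i+1,j}}{(r'_{ij})^2}\le\frac{r_{i-1,j}r_{i+1,j}}{r_{ij}^2},
\]
where for $j=1$ the second inequality holds because $y_{i0}=1$. This contradicts the middle relation of \eqref{e:ry}, and proves the claim.

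Finally take $j=L$, so that $s=M$. Since $w\vartheta\le|\theta|\le2$, each factor satisfies
\[
\vartheta\,\frac{s+a-1}{s+w-a}\ge\vartheta\Bigl(1-\frac wM\Bigr)\ge\vartheta-\frac2M .
\]
As $r_{pJ}=\theta_1\cdots\theta_p$, the lemma follows.
\end{proof}

\begin{defn}\label{d:pm}
Put $\alpha^-_b=(\theta_b-5/M)_+$ for $b\le M$, and let $\ell$ be the number of nonzero terms. Let $\beta^+$ be the sequence $(\beta_b+1/M)_{b\le M}$, cut off when its sum reaches $(1-|\alpha^-|)_+$. Thus, for some $0\le\ell'\le M$,
\[
\beta^+_b=\beta_b+\tfrac1M\quad(b<\ell'),\qquad 0<\beta^+_{\ell'}\le\beta_{\ell'}+\tfrac1M,\qquad\beta_b^+=0\quad(b>\ell'),
\]
where $\ell'=0$ means $\beta^+=0$. The same construction applied to $u^*$ defines $\beta^-$ and $\alpha^+$. Set $E^-=\E(\alpha^-,\beta^+)$ and $E^+=\E(\alpha^+,\beta^-)$.
\end{defn}

\begin{prop}\label{p:sandwich}
We have $c_1(E^\pm)=1$, and $c_r(E^-)\le c_r(u)\le c_r(E^+)$ for all $r<L$.
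\end{prop}

The proof is a discrete version of the familiar nodal line argument for elliptic equations in the plane.

\begin{proof}
Let $R_{ij}=T_{ij}(E^-)/T_{ij}(u)$. Consider the grid graph on the lattice points of the convex quadrilateral with vertices $(1,1)$, $(1,L)$, $(N-L,L)$, $(N-1,1)$. Call a point \emph{outer} if $j=L$ or $i+j=N$, and \emph{inner} otherwise. Equation \eqref{e:R} holds at every inner point. Also $R_{ij}=0$ exactly when $i>\ell$ and $j>\ell'$.

The outer points, listed from $(1,L)$ to $(N-1,1)$, fall into three consecutive groups.
\begin{itemize}
\item At $(i,L)$ with $i\le\ell$ we have $R_{iL}<R_{i,L-1}$. Indeed, $L-\ell'\ge M$, so Lemmas~\ref{l:ratio} and~\ref{l:barrier} give
\[
r_{iL}(E^-)\le\prod_{b\le i}(\theta_b-3/M)<r_{iL}(u).
\]
\item At the remaining outer points with $j>\ell'$ we have $R=0$.
\item At $(N-j,j)$ with $j<\ell'$ we have $R\ge1$, because
\[
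T_{N-j,j}(E^-)\ge(\beta_1\cdots\beta_j)^{N-j}\ge\Delta_{N-j}(u).
\]
\end{itemize}
If $\ell'\ge1$, the point $(N-\ell',\ell')$ lies between the last two groups. Let $\mathcal B$ be the third group, together with this point if $R\ge1$ there. Let $\mathcal A$ consist of all other outer points. Then $\mathcal A$ is an initial segment of the list and $\mathcal B$ is a final segment.

\emph{(a) Every component of $\{R>1\}$ meets $\mathcal B$.} In the component choose a point where $R$ is maximal, with $i$ as large as possible. By the maximum principle it is outer. It is not in $\mathcal A$, since a point of $\mathcal A$ has either $R<1$ or a neighbour with a larger value.

\emph{(b) Every component of $\{R<1\}$ meets $\mathcal A$.} Choose a point where $R$ is minimal, with $i$ as large as possible. It is outer: if $R_{ij}>0$ this is the maximum principle, and if $R_{ij}=0$ then $R_{i+1,j}=0$ too. It is not in $\mathcal B$, where $R\ge1$.

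If $|\alpha^-|>1$, then $R_{11}>1$ and $\mathcal B$ is empty, contradicting (a). So $|\alpha^-|\le1$, and hence $c_1(E^-)=1$ and $R_{11}=1$.

We next show that
\begin{equation}\label{e:signs}
R_{1r}\le1\le R_{r1}\qquad(r<L).
\end{equation}
We may assume that $R$ is not identically $1$ on the inner points. The component of $(1,1)$ in $\{R\ge1\}$ then contains a point with $R>1$. Otherwise the maximum principle would spread the value $1$ from $(1,1)$ to all inner points. So by (a), a path on which $R\ge1$ joins $(1,1)$ to $\mathcal B$. In the same way, by (b), a path on which $R\le1$ joins $(1,1)$ to $\mathcal A$.

For $1<r<L$, the cyclic order on the boundary of the quadrilateral is
\[
(1,1),\quad(1,r),\quad\mathcal A,\quad\mathcal B,\quad(r,1).
\]
If $R_{1r}>1$, then (a) gives a path from $(1,r)$ to $\mathcal B$ on which $R>1$. By planarity it meets the path from $(1,1)$ to $\mathcal A$, which is impossible. Likewise, if $R_{r1}<1$, the path from $(r,1)$ to $\mathcal A$ given by (b) meets the path from $(1,1)$ to $\mathcal B$. This proves \eqref{e:signs}.

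The first inequality in \eqref{e:signs} says that $c_r(E^-)\le c_r(u)$. The second, applied to $u^*$, says that $c_r(u)\le c_r(E^+)$.
\end{proof}

It remains to compare the parameters of $E^\pm$ with the Newton parameters.

\begin{lemma}\label{l:f}
Let $f\in C^2[0,3]$ satisfy $f(0)=f'(0)=0$ and $0\le f''\le K$, and write $F(\alpha)=\sum f(\alpha_i)$. Then
\[
F(\alpha^-)\ge F(\alpha)-18K/M,\qquad F(\alpha^+)\le F(\alpha)+3K/M,
\]
and the same holds with $\beta$ in place of $\alpha$.
\end{lemma}

\begin{proof}
The second bound follows from $0\le f'(t)\le Kt$ and $|\alpha|\le2$.

For the first, let $g(t)=f((t-5/M)_+)$ and $\lambda_b=\alpha_bg'(\alpha_b)$. The $\lambda_b$ decrease weakly, and they vanish for $b\ge M$ because $\alpha_M\le2/M$. For $a<b$ we have
\begin{equation}\label{e:lambda}
\lambda_a\le K\alpha_a^2,\qquad\lambda_a-\lambda_b\le2K\alpha_a(\alpha_a-\alpha_b).
\end{equation}
Since $g(e^s)$ is convex in $s$, its tangent lines and summation by parts give
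\begin{equation}\label{e:tangent}
F(\alpha^-)=\sum_{b\le M}g(\theta_b)\ge\sum_bg(\alpha_b)+\sum_{i<M}(\lambda_i-\lambda_{i+1})\log\frac{\theta_1\cdots\theta_i}{\pi_i},
\end{equation}
where $\pi_i=\alpha_1\cdots\alpha_i$.

Only indices with $\alpha_i>\alpha_{i+1}$ contribute to the last sum. For these, $\Delta_i=\pi_i^{N-i}$. Also $T_{iJ}\le\pi_i^JZ_i$ by \eqref{e:dom} and Lemma~\ref{l:Cauchy}, where $Z_i\ge1$ is formed with $\gamma=0$. Since $r_{ij}$ decreases in $j$, and $N-i-J\ge M$,
\[
\theta_1\cdots\theta_i\ge r_{iJ}\ge(\Delta_i/T_{iJ})^{1/(N-i-J)}\ge\pi_iZ_i^{-1/M}.
\]
Moreover
\[
\log Z_i\le\sum_{a\le i}\Bigl(\frac{|\beta|}{\alpha_a}+\sum_{b>i}\frac{\alpha_b}{\alpha_a-\alpha_b}\Bigr).
\]
Summing over the contributing indices $i$ and using \eqref{e:lambda}, we find
\[
\sum_i(\lambda_i-\lambda_{i+1})\log Z_i
\le|\beta|\sum_{\alpha_a>0}\frac{\lambda_a}{\alpha_a}+\sum_{\alpha_a>\alpha_b}\frac{(\lambda_a-\lambda_b)\alpha_b}{\alpha_a-\alpha_b}
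\le K|\alpha||\beta|+K|\alpha|^2\le8K.
\]
Finally $\sum g(\alpha_b)\ge F(\alpha)-5K|\alpha|/M\ge F(\alpha)-10K/M$. Substituting in \eqref{e:tangent} proves the first bound. The statements for $\beta$ follow by duality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We have already proved \eqref{e:mass}. For \eqref{e:main}, continuity and scaling allow us to assume that $u$ is totally positive with $c_1=1$. All implied constants below depend only on $k$. By \eqref{e:mono} we have $0\le c_r\le1$, so $p_k(u)$ and $p_k(\alpha,\beta)$ are $O(1)$. We may therefore assume $k<2\lfloor N/5\rfloor$, which places us in the setting of Section~\ref{s:approx}.

Write $\delta_k(\alpha^\pm)=\sum(\alpha_i^\pm)^k-\sum\alpha_i^k$, and similarly for $\beta^\pm$. Proposition~\ref{p:sandwich} with $r=2$ gives $p_2(E^-)\le p_2(E^+)$, that is,
\[
\delta_2(\alpha^-)+\delta_2(\beta^-)\le\delta_2(\alpha^+)+\delta_2(\beta^+).
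\]
By Lemma~\ref{l:f}, each term on the left is at least $-O(1/N)$, and each term on the right is at most $O(1/N)$. So all four terms are $O(1/N)$.

Now apply Lemma~\ref{l:f} to $f=t^k$ and to $f=t^2-\varepsilon t^k$, where $\varepsilon>0$ depends on $k$ and is so small that $f$ is convex on $[0,3]$. The two resulting inequalities bound each $\delta_k$ from opposite sides. Hence
\[
p_k(E^\pm)=p_k(\alpha,\beta)+O(1/N)\qquad(k\ge2).
\]
Since also $p_1(E^\pm)=1$, Newton's identities give $c_r(E^+)-c_r(E^-)=O(1/N)$ for $r\le k$. By Proposition~\ref{p:sandwich} we get $c_r(u)=c_r(E^-)+O(1/N)$ for $r\le k$. Thus $p_k(u)=p_k(E^-)+O(1/N)$, which proves \eqref{e:main}.

For optimality, take the truncation of $(1-x)^{-1}(1-x/2)^{-1}$ to size $N\ge6$. Here $\Delta_1=2-2^{1-N}$, $\Delta_2=2^{2-N}$, and $\Delta_i=0$ for $3\le i<N$. So $\beta=0$ and $\alpha=(A_1,\frac1{2A_1},0,\dots)$, with $A_1=1+\frac{\log2}N+o(\frac1N)$. The left side of \eqref{e:main} is asymptotic to $k(1-2^{-k})(\log2)/N$.
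\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:VK}]
Assume the second condition. By \eqref{e:mass}, the limits $\alpha,\beta$ are summable, and $\alpha_i(u^{(N)})$ and $\beta_i(u^{(N)})$ are $O(1/i)$ uniformly in $N$. Dominated convergence and \eqref{e:main} give $p_k(u^{(N)})\to p_k(\alpha,\beta)$ for $k\ge2$. So $u^{(N)}$ converges entrywise to the stated product. This limit is totally nonnegative, so $\gamma\ge0$ by Theorem~\ref{t:Edrei}.

Conversely, assume entrywise convergence. By \eqref{e:mass}, every subsequence has a further subsequence along which all Newton parameters converge. By the first part, their limits are determined by the poles and roots of $\lim u^{(N)}(x)$. They are therefore independent of the subsequence.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{t:main} uses only the elementary half of Theorem~\ref{t:Edrei}, namely that the products $\E$ are totally nonnegative. It shows that each fixed entry of $u$ is within $O(1/N)$ of that of a product with the same $c_1$. The products with $c_1=1$ form a compact set, so the difficult half of Edrei's theorem follows as well.
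\end{remark}

\section{Asymptotics in quantum cohomology}

In this section $u^{(N)}$ is any sequence of totally nonnegative Toeplitz matrices converging entrywise to $\E(\alpha,\beta,\gamma)$, and $\pi_i=\alpha_1\cdots\alpha_i$. Minors and quantum parameters are those of $u^{(N)}$. We state the results for $\alpha$. Duality gives their counterparts for $\beta$, with $d_i$ replaced by $d_{N+1-i}^{-1}$.

\subsection{Asymptotics of quantum parameters}
We can now say exactly when the conclusion of Theorem~\ref{t:Rietsch} holds.

\begin{cor}\label{c:q}
\leavevmode
\begin{enumerate}
\item We have $\limsup\Delta_i^{1/N}\le\pi_i$ for all $i$. If $\alpha_i>\alpha_{i+1}$, then $\Delta_i^{1/N}\to\pi_i$.
\item If $\alpha_{i-1}>\alpha_i>\alpha_{i+1}$, where $\alpha_0=\infty$, then $d_i^{1/N}\to\alpha_i$.
\item Suppose the $u^{(N)}$ are totally positive and all $\alpha_i>0$. Then $d_i^{1/N}\to\alpha_i$ for all $i$ if and only if $\limsup q_i^{1/N}\le1$ for all $i$.
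\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{t:VK}, the majorant of $(A_i)$ converges to $(\pi_i)$. If $\alpha_i>\alpha_{i+1}$, then $A_i$ equals the majorant for large $N$. This gives (1), and (2) follows.

In (3), necessity holds because $q_i^{1/N}\to\alpha_{i+1}/\alpha_i$. For sufficiency, the second differences of $i\mapsto\frac1N\log\Delta_i$ are $\frac1N\log q_i\le o(1)$. So between consecutive vertices of the polygon $(i,\log\pi_i)$, this sequence lies above its chord up to $o(1)$. There are infinitely many vertices, since $\alpha_i\to0$. Together with (1) this gives $\Delta_i^{1/N}\to\pi_i$ for every $i$.
\end{proof}

\begin{example}\label{ex:double}
The Newton polygon cannot be omitted. Let $E=\E(\alpha,\beta)$ with all parameters positive and $1>\alpha_1=\alpha_2$. By \cite{R03} there is a totally positive $u^{(N)}$ having the corner minors of the size $N$ truncation of $E$, except that $\Delta_1$ is multiplied by $2^{-N}$. Lemma~\ref{l:comp} gives $c_r(u^{(N)})\le c_r(E)$.

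The majorant of $(A_i)$ lies between $(\pi_i)$ and the majorant for the truncation, by Lemma~\ref{l:Cauchy} and $\alpha_1=\alpha_2$. So the Newton parameters still tend to $(\alpha,\beta)$. By Theorem~\ref{t:VK}, every subsequential limit is $\E(\alpha,\beta,\gamma)$ for some $\gamma\ge0$, and the bound on $c_1$ forces $\gamma=0$. Thus $u^{(N)}\to E$ entrywise. The convergence is even uniform in the entries, because $\sum c_r(E)<\infty$. Nevertheless $d_1^{1/N}\to\alpha_1/2$.
\end{example}

\subsection{Asymptotics of Schubert classes}
Peterson's isomorphism turns the Schubert class of a permutation $w$ into a function $\mathfrak S^w$ of $u$. If $w$ is Grassmannian with descent $d$ and shape $\lambda$, then
\[
\mathfrak S^w=s_{(N-d)^d/\lambda}(u)/\Delta_d
\]
on every stratum where $\Delta_d\ne0$ \cite[Theorem~1.2]{CR}. On the stratum of the full flag variety, $\mathfrak S^w$ for general $w$ is the quantum Schubert polynomial of \cite{FGP}, evaluated at the $q_i$ and at $x_i=\mathfrak S^{s_i}-\mathfrak S^{s_{i-1}}$, where $\mathfrak S^{s_0}=0$.

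Part (1) below applies to all partial flag varieties. Part (2) strengthens \cite[Theorem~2.16]{R25}, which assumes uniform convergence and that each of $\alpha$ and $\beta$ is strictly decreasing.

\begin{cor}
\leavevmode
\begin{enumerate}
\item If $w$ is Grassmannian with descent $d$ and shape $\lambda$, and $\alpha_d>\alpha_{d+1}$, then $\mathfrak S^w(u^{(N)})\to s_\lambda(\alpha_1^{-1},\dots,\alpha_d^{-1})$.
\item If the $u^{(N)}$ are totally positive, $w\in S_m$ and $\alpha_1>\dots>\alpha_m$, then $\mathfrak S^w(u^{(N)})$ tends to the Schubert polynomial $\mathcal S_w(\alpha_1^{-1},\dots,\alpha_{m-1}^{-1})$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By continuity, $T_{ij}^{1/j}$ decreases weakly in $j$ for all totally nonnegative matrices. Compare with a fixed large $j$, and apply Corollary~\ref{c:q}(1) to the truncations of the limit matrix. For each $i$ this gives $T_{ij}^{1/j}\le\pi_i+o(1)$, uniformly for $N/2\le j\le N-i$. In the same range $T_{dj}^{1/j}\ge A_d\to\pi_d>0$. Hence
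\[
y_{dj}^{1/j}\le\alpha_{d+1}/\alpha_d+o(1),\qquad\text{and so}\qquad\sum_{N/2\le j<N-d}y_{dj}\to0.
\]
By \eqref{e:ry}, the ratios between the $r_{dj}$ with $N/2<j\le N-d$ tend to $1$ uniformly. Their geometric mean tends to $\pi_d$. So $T_{d,N-d-t}/\Delta_d\to\pi_d^{-t}$ for every fixed $t$.

Write $T^\lambda_j=s_{j^d/\lambda}(u)$, which is a minor with columns $[j+1,j+d]$. If $\mu$ is $\lambda$ with one box added, the Desnanot--Jacobi identity expresses $T_j^\lambda T_{j+1}^\mu-T_j^\mu T_{j+1}^\lambda$ as a product of two minors. So for totally positive $u$ and any $\lambda\subseteq\mu$, the ratio $T^\mu_j/T_j^\lambda$ increases weakly in $j$. Apply this to $\emptyset\subseteq\lambda\subseteq t^d$ with $t=\lambda_1$. For $t\le j\le N-d$ we get
\[
\frac{T_j^\lambda}{T_{dj}}\le\mathfrak S^w\le\frac{T_{d,N-d-t}}{\Delta_d}\cdot\frac{T_j^\lambda}{T_{d,j-t}}.
\]
By continuity this holds for $u^{(N)}$ when $N$ is large. Let $N\to\infty$ and then $j\to\infty$. By Lemma~\ref{l:Cauchy}, both bounds tend to $s_\lambda(\alpha_1^{-1},\dots,\alpha_d^{-1})$.

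(2) We argue as in \cite{R25}. The quantum Schubert polynomial of $w$ is independent of $N$, involves only $x_1,\dots,x_{m-1}$ and $q_1,\dots,q_{m-2}$, and specialises to $\mathcal S_w$ at $q=0$ \cite{FGP}. By (1), $x_i\to\alpha_i^{-1}$ for $i\le m-1$. By Corollary~\ref{c:q}, $q_i^{1/N}\to\alpha_{i+1}/\alpha_i<1$ for $i\le m-2$, so these $q_i$ tend to $0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASW} M.~Aissen, I.~J. Schoenberg and A.~M. Whitney. On the generating functions of totally positive sequences I. \emph{J. Analyse Math.}, 2:93--103, 1952.

\bibitem{BR} A.~Berele and A.~Regev. Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras. \emph{Adv. Math.}, 64:118--175, 1987.

\bibitem{BO} A.~Borodin and G.~Olshanski. \emph{Representations of the infinite symmetric group}. Cambridge University Press, 2016.

\bibitem{CR} I.~Chung-Halpern and K.~Rietsch. Grassmannian quantum cohomology in the infinite limit and total positivity. arXiv:2606.16983, 2026.

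\bibitem{Edrei52} A.~Edrei. On the generating functions of totally positive sequences II. \emph{J. Analyse Math.}, 2:104--109, 1952.

\bibitem{FGP} S.~Fomin, S.~Gelfand and A.~Postnikov. Quantum Schubert polynomials. \emph{J. Amer. Math. Soc.}, 10:565--596, 1997.

\bibitem{HSS} P.~J. Hanlon, R.~P. Stanley and J.~R. Stembridge. Some combinatorial aspects of the spectra of normally distributed random matrices. \emph{Contemp. Math.}, 138:151--174, 1992.

\bibitem{R03} K.~Rietsch. Totally positive Toeplitz matrices and quantum cohomology of partial flag varieties. \emph{J. Amer. Math. Soc.}, 16:363--392, 2003.

\bibitem{R25} K.~Rietsch. Totally positive Toeplitz matrices: classical and modern. arXiv:2509.25163, 2025.

\bibitem{Thoma} E.~Thoma. Die unzerlegbaren, positiv-definiten Klassenfunktionen der abz\"ahlbar unendlichen, symmetrischen Gruppe. \emph{Math. Z.}, 85:40--61, 1964.

\bibitem{VK} A.~M. Vershik and S.~V. Kerov. Asymptotic theory of characters of the symmetric group. \emph{Funct. Anal. Appl.}, 15:246--255, 1981.

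\end{thebibliography}

\end{document}
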